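\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\edge}[1]{\stackrel{#1}{\rule[.5ex]{2em}{0.5pt}}}
\newcommand{\arr}[1]{\xrightarrow{\ #1\ }}

\begin{document}

\title{Long mutation cycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fomin and Neville showed that for every $n\ge4$, mutation graphs of $n$-vertex
quivers contain arbitrarily long cycles that cannot be paved by short ones.
We give a short proof of their theorem, using only the definition of mutation.
The quivers on the cycle are read off from a piecewise linear three-term
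recurrence, and short cycles are ruled out by a variant of Warkentin's fork lemma.
\end{abstract}

\maketitle

\section{Introduction}

The combinatorics of cluster algebras is governed by mutations of
quivers~\cite{FWZ}. The quivers that can be reached from a given one form the
vertices of its \emph{mutation graph}, in which an edge labeled~$v$ joins each
quiver~$P$ to its mutation~$\mu_v(P)$. This note is about cycles in such graphs.
A \emph{mutation cycle} of length $N>0$ is a closed walk
\[
P_0\edge{v_1}P_1\edge{v_2}\cdots\edge{v_N}P_N=P_0
\]
in which cyclically consecutive labels differ, as do consecutive quivers.

S.~Fomin and S.~Neville discovered that mutation cycles can be very long, without
being assembled from short ones, even when the number of vertices is fixed.
We give a new proof of their main theorem. Its three parts are
Theorems~\ref{thm:closes}, \ref{thm:distinct}, and~\ref{thm:paving} below.

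\begin{theorem}[{\cite[Theorem~1.1]{FN}}]
\label{thm:main}
Fix integers $n\ge4$, $k\ge1$, and $q_{ij}\ge2$ for $1\le i<j\le n$.
Put $a=q_{12}$ and $A=\{3,\dots,n-1\}$, and let
\begin{equation}
\label{eq:cheb}
p_0=1,\qquad p_1=a,\qquad p_{m+1}=ap_m-p_{m-1}.
\end{equation}
Consider the quiver $Q$ with vertices $1,\dots,n$ whose skew-symmetric exchange
matrix has the entries
\[
b_{1j}=-p_{2k-2}\,q_{1j}-p_{2k-1}\,q_{2j},\qquad
b_{2j}=p_{2k-1}\,q_{1j}+p_{2k}\,q_{2j}\qquad(j\in A),
\]
and $b_{ij}=q_{ij}$ for all other pairs $i<j$. Then:
\begin{itemize}
\item[(i)]
$Q$ is brought back to itself by the successive mutations at
\begin{equation}
\label{eq:sequence}
n,\ \underbrace{1,2,\dots,1,2}_{k\textup{ pairs}},\ n-1,n-2,\dots,2,1,\
\underbrace{2,1,\dots,2,1}_{k\textup{ pairs}}\,;
\end{equation}
\item[(ii)]
the resulting mutation cycle passes through $n+4k$ different quivers;
\item[(iii)]
it admits no paving by mutation cycles of length at most~$4k$.
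\end{itemize}
\end{theorem}

Three earlier papers prove all or part of this statement.
\begin{itemize}
\item
The original proof \cite[Sections~3--7]{FN} takes more than thirty lemmas.
It follows the $3$-vertex subquivers around the cycle, determines their descent
sequences, and develops the notions of vortex and global descent.
\item
T.~Ervin and S.~Neville~\cite{EN} obtain (i) as a case of a general construction
based on reddening sequences, and give a criterion for distinctness. Their
approach rests on the sign-coherence of $c$-vectors and on several further
theorems about reddening sequences.
\item
Y.~Li and H.~Zhu~\cite{LZ} prove that the cycle is the only simple cycle in its
mutation graph, which is stronger than~(iii). They build on
\cite[Section~6]{FN}, adding a theory of nuclei and mutation statuses.
\end{itemize}

The proof given here quotes no outside results. It is short for two reasons.
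First, in suitable coordinates, all but $n-2$ of the mutations
in~\eqref{eq:sequence} are steps of the single recurrence
$z_{t-1}+z_{t+1}=a\max(z_t,0)$. Solving it describes the whole cycle
(Lemma~\ref{lem:sides}), and (i) and~(ii) follow by inspection.
Second, the $4k$ quivers that matter for~(iii) have a common shape: up to an extra
sink or source, each consists of three acyclic blocks joined in a cycle.
This shape is also the one that reproduces itself under mutation
(Lemma~\ref{lem:fork}), so a single brief argument shows that a walk leaving the
cycle at one of these quivers can return only by backtracking.

Several ingredients are borrowed. The division of the cycle into two sides and a
bottom, the cancellation~\eqref{eq:cancel}, and the plan of proving~(iii) by means
of exits all come from~\cite{FN}. The piecewise linear dynamics of alternating
mutations, and its solution by Chebyshev polynomials, can be found in the work of
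M.~Gekhtman and T.~Nakanishi \cite[Section~3]{GN}.
Lemma~\ref{lem:fork} and Corollary~\ref{cor:exit} adapt M.~Warkentin's results on
forks \cite[Lemmas~2.5 and~2.8]{W}.

\medskip

As in \cite[Theorem~1.1]{FN}, quivers have labeled vertices and are compared as
labeled graphs; we do not discuss the variants for isomorphism classes.
We read the word ``paving'' generously: a collection of mutation cycles
\emph{paves} a cycle~$C$ if $C$ is their sum modulo~$2$, each cycle being viewed as
the formal sum of its edges. This holds in particular when $C$ bounds a disk tiled
by these cycles.

\medskip

Section~\ref{sec:alternating} fixes notation and derives the recurrence.
Parts (i) and~(ii) are proved in Sections~\ref{sec:closing}
and~\ref{sec:distinct}. Section~\ref{sec:exits} contains the variant of the fork
lemma, which is applied to part~(iii) in Section~\ref{sec:paving}.

\section{Alternating mutations}
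\label{sec:alternating}

This section recalls the mutation rule and works out what happens when two
vertices are mutated in turn. We write $[z]_+=\max(z,0)$.

\begin{definition}
A \emph{quiver} $P$ is encoded by a skew-symmetric integer matrix with entries
$b_{ij}=b_{ij}(P)$; it has $[b_{ij}]_+$ arrows from $i$ to~$j$.
The numbers $|b_{ij}|$, $i\ne j$, are its \emph{weights}. If all of them are at
least~$2$, then $P$ has \emph{large weights}.
The notation $i\arr{c}j$ means that $b_{ij}=c$, where $c$ may be negative, whereas
$i\to j$ means that $b_{ij}>0$. For sets of vertices, $X\to Y$ means that $i\to j$
for all $i\in X$ and $j\in Y$.
\end{definition}

\begin{definition}
The \emph{mutation} $\mu_v$ reverses the arrows incident to~$v$ and, for
$i,j\ne v$, replaces $b_{ij}$ by
\begin{equation}
\label{eq:mutation}
b_{ij}+[b_{iv}]_+[b_{vj}]_+-[b_{jv}]_+[b_{vi}]_+ .
\end{equation}
It is an involution. If $v$ is a sink or a source, then the reversal is its only
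effect.
\end{definition}

Let $u_t=1$ for even~$t$, and $u_t=2$ for odd~$t$.

\begin{lemma}
\label{lem:alternating}
Let $P_0$ be a quiver on $\{1,\dots,n\}$ with $b_{12}(P_0)=a>0$, and let
$P_{t+1}=\mu_{u_t}(P_t)$. For each $j\ge3$, let $z_t=z_t(j)$ be the solution of
\begin{equation}
\label{eq:rec}
z_{t-1}+z_{t+1}=a[z_t]_+\qquad(t\ge0)
\end{equation}
with $z_{-1}=b_{2j}(P_0)$ and $z_0=b_{j1}(P_0)$. Then in $P_t$ we have
\begin{equation}
\label{eq:triangle}
j\arr{z_t(j)}u_t\arr{a}u_{t+1}\arr{z_{t-1}(j)}j .
\end{equation}
For $i,j\ge3$, the passage from $P_t$ to $P_{t+1}$ leaves $b_{ij}$ unchanged
unless $z_t(i)$ and $z_t(j)$ have opposite signs. If $z_t(i)>0>z_t(j)$, then it
increases $b_{ij}$, and so decreases~$b_{ji}$, by $|z_t(i)z_t(j)|$.
\end{lemma}

\begin{proof}
For $t=0$, \eqref{eq:triangle} is the initial condition. Assume it for some~$t$,
and mutate at $u_t=u_{t+2}$. The reversal of arrows gives
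$u_{t+1}\arr{a}u_{t+2}\arr{z_t}j$. By~\eqref{eq:mutation}, the entry
$b_{j,u_{t+1}}$ changes from $-z_{t-1}$ to $-z_{t-1}+a[z_t]_+=z_{t+1}$.
This is \eqref{eq:triangle} for $t+1$. The claims about $b_{ij}$ are the
rule~\eqref{eq:mutation} with $v=u_t$, $b_{iv}=z_t(i)$, and $b_{jv}=z_t(j)$.
\end{proof}

\section{Closing the cycle}
\label{sec:closing}

From now on, the notation of Theorem~\ref{thm:main} is in force. We approach the
far corner of the cycle from both directions, as in Figure~\ref{fig:cycle}. Put
\begin{align*}
L_0&=Q, & L_{t+1}&=\mu_{u_t}(L_t) && (0\le t<2k+2),\\
R_0&=\mu_n(Q), & R_{t+1}&=\mu_{u_t}(R_t) && (0\le t<2k),\\
S_0&=R_{2k}, & S_{m+1}&=\mu_{n-1-m}(S_m) && (0\le m<n-3).
\end{align*}

\begin{theorem}
\label{thm:closes}
We have $S_{n-3}=L_{2k+2}$. Hence the sequence~\eqref{eq:sequence} takes $Q$
to~$Q$.
\end{theorem}

\begin{figure}[ht]
\[
\begin{tikzcd}[row sep=1.4em]
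L_0 \arrow[rrrr, no head, "n"] \arrow[d, no head, swap, "1"]
  &&&& R_0 \arrow[d, no head, "1"] \\
L_1 \arrow[d, no head, dotted] &&&& R_1 \arrow[d, no head, dotted] \\
L_{2k+1} \arrow[d, no head, swap, "2"] &&&& R_{2k-1} \arrow[d, no head, "2"] \\
L_{2k+2} \arrow[r, no head, swap, "3"] & S_{n-4} \arrow[rr, no head, dotted]
  && S_1 \arrow[r, no head, swap, "n-1"] & R_{2k}
\end{tikzcd}
\]
\caption{The sequence~\eqref{eq:sequence} runs clockwise from $Q=L_0$.}
\label{fig:cycle}
\end{figure}

We begin by writing down the solutions of~\eqref{eq:rec} that we need.
The recurrence~\eqref{eq:cheb} extends backwards by $p_{-1}=0$ and $p_{-2}=-1$.
Since $p_{m+1}-p_m=(p_m-p_{m-1})+(a-2)p_m$, induction gives
$p_{-2}<p_{-1}<p_0<\cdots$. For $j\in A$, define $x_t=x_t(j)$ and $y_t$ by
\begin{gather*}
x_t=p_{2k-2-t}\,q_{1j}+p_{2k-1-t}\,q_{2j}\quad(-1\le t\le2k),\\
x_{2k+1}=-q_{2j},\qquad x_{2k+2}=q_{1j},\\
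y_{-1}=q_{2n},\qquad y_0=-q_{1n},\qquad
y_t=p_{t-2}\,q_{1n}+p_{t-3}\,q_{2n}\quad(t\ge1).
\end{gather*}
These sequences look as follows:
\begin{gather}
\label{eq:x}
x_{-1}>\cdots>x_{2k-1}=q_{2j},\quad x_{2k}=-q_{1j},\quad x_{2k+1}=-q_{2j},\quad
x_{2k+2}=q_{1j};\\
\label{eq:y}
y_{-1}=q_{2n},\quad y_0=-q_{1n},\quad y_1=-q_{2n},\quad q_{1n}=y_2<y_3<\cdots.
\end{gather}
Both of them satisfy~\eqref{eq:rec}: at a positive term this is~\eqref{eq:cheb},
and each negative term has two neighbors with sum zero.

\begin{lemma}
\label{lem:sides}
Let $P$ be $L_t$ or~$R_t$. Put $s=t$ in the first case and $s=t+2$ in the second.
Then the following holds in~$P$ for every $j\in A$:
\begin{itemize}
\item[(a)]
$j\arr{x_t(j)}u_t\arr{a}u_{t+1}\arr{x_{t-1}(j)}j$
\ and \ $n\arr{y_s}u_t\arr{a}u_{t+1}\arr{y_{s-1}}n$;
\item[(b)]
$b_{ij}=q_{ij}$ for all $i\in A$ with $i<j$;
\item[(c)]
if $P=R_t$, then $b_{jn}=-q_{jn}$;
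\item[(d)]
if $P=L_t$, then $b_{jn}\ge q_{jn}$, with equality for $t=2k+2$; moreover,
$b_{jn}>x_{t-1}(j)\,|y_{t-1}|$ for $t=1,2$.
\end{itemize}
In particular, $P$ has large weights.
\end{lemma}

\begin{proof}
In $Q$, the pair $(b_{2j},b_{j1})$ is $(x_{-1},x_0)$, and the pair
$(b_{2n},b_{n1})$ is $(y_{-1},y_0)$. As $n$ is a sink of~$Q$, passing to~$R_0$
only reverses the arrows at~$n$, which turns the latter pair into $(y_1,y_2)$.
So Lemma~\ref{lem:alternating} gives~(a).
It gives (b) because the sign of $x_t(j)$ does not depend on~$j$, and it gives (c)
because $x_t$ and $y_{t+2}$ are both positive for $0\le t<2k$.

For $0\le t<2k+2$, the numbers $x_t$ and $y_t$ have opposite signs exactly when
$t=0,1,2k,2k+1$. Thus along the path $L_0,\dots,L_{2k+2}$, the entry $b_{jn}$
starts at~$q_{jn}$, rises by $x_0|y_0|$ and then by $x_1|y_1|$, and stays constant
until the last two steps, where it falls by $|x_{2k}|y_{2k}$ and then by
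$|x_{2k+1}|y_{2k+1}$. The total rise equals the total fall, since both are equal to
\begin{equation}
\label{eq:cancel}
p_{2k-2}\,q_{1j}q_{1n}+p_{2k-1}\,q_{2j}q_{1n}
+p_{2k-3}\,q_{1j}q_{2n}+p_{2k-2}\,q_{2j}q_{2n}.
\end{equation}
This proves~(d). The weights are large by (a)--(d) and
\eqref{eq:x}--\eqref{eq:y}.
\end{proof}

\begin{example}
Let $n=4$ and $k=2$, and let all $q_{ij}$ equal~$2$. Then $p_m=m+1$, and the
quivers $L_t$ are described by the table
\[
\begin{array}{c|rrrrrrrr}
t            & -1 &  0 &  1 &  2 &  3 &  4 &  5 &  6\\ \hline
x_t(3)       & 18 & 14 & 10 &  6 &  2 & -2 & -2 &  2\\
y_t          &  2 & -2 & -2 &  2 &  6 & 10 & 14 & 18\\
b_{34}(L_t)  &    &  2 & 30 & 50 & 50 & 50 & 30 &  2
\end{array}
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:closes}]
By Lemma~\ref{lem:sides}, the quiver $S_0=R_{2k}$ has $b_{1j}=q_{1j}$,
$b_{2j}=q_{2j}$, and $b_{nj}=q_{jn}$ for $j\in A$. So $\{1,2,n\}\to A$, while
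$i\to j$ for $i<j$ in~$A$. It follows that each of the vertices $n-1,\dots,3$ is a
sink when its turn comes to be mutated. Together, these mutations reverse the
arrows between $\{1,2,n\}$ and~$A$ once, reverse the arrows within~$A$ twice, and
do nothing else. Hence $S_{n-3}$ has the entries
\begin{gather*}
b_{12}=a,\qquad b_{n1}=y_{2k+2},\qquad b_{2n}=y_{2k+1},\\
b_{j1}=q_{1j}=x_{2k+2}(j),\qquad b_{2j}=-q_{2j}=x_{2k+1}(j),\qquad
b_{jn}=q_{jn}\qquad(j\in A),
\end{gather*}
and $b_{ij}=q_{ij}$ for $i<j$ in~$A$. By Lemma~\ref{lem:sides}, these are the
entries of~$L_{2k+2}$.

The first $2k+n-2$ terms of~\eqref{eq:sequence} take $Q$ to~$S_{n-3}$. The
remaining $2k+2$ terms $2,1,\dots,2,1$ retrace the path from $L_{2k+2}$ to~$L_0$.
\end{proof}

\section{Distinctness}
\label{sec:distinct}

The same description tells the quivers on the cycle apart.

\begin{theorem}
\label{thm:distinct}
The $n+4k$ quivers $L_0,\dots,L_{2k+2}$, $R_0,\dots,R_{2k}$, and $S_m$
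$(0<m<n-3)$ are pairwise distinct.
\end{theorem}

\begin{proof}
Count the vertices $j\in A$ with $j\to n$. By Lemma~\ref{lem:sides} and the proof
of Theorem~\ref{thm:closes}, there are none in~$R_t$, there are $m$ in~$S_m$, and
there are $n-3$ in~$L_t$. So we only need to compare quivers on the same side of
Figure~\ref{fig:cycle}. There, by Lemma~\ref{lem:sides}(a), the sign of $b_{12}$
determines the parity of~$t$, hence~$u_t$, hence $y_s=b_{n,u_t}$.
Since $y_0<y_2<y_4<\cdots$ and $y_1<y_3<y_5<\cdots$, this determines~$t$.
\end{proof}

\section{Thick triangles, peaks, and exits}
\label{sec:exits}

We now give a test which guarantees that an edge of a mutation graph belongs to
no mutation cycle. This section is independent of the previous ones.

\begin{definition}
A quiver is a \emph{thick triangle} if its vertices can be split into three
nonempty \emph{blocks} $X,Y,Z$, each supporting an acyclic subquiver, so that
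\[
X\to Y\to Z\to X .
\]
The union of two blocks is then acyclic, so every oriented cycle meets all three
blocks. In particular, the oriented $3$-cycles are obtained by choosing one vertex
from each block.
\end{definition}

\begin{definition}
A vertex $v$ of a quiver is a \emph{peak} if there is an oriented $3$-cycle
$i\to v\to j\to i$ with $b_{ji}\ge\max(b_{iv},b_{vj})$. Thus a $3$-cycle with a
strictly heaviest side contributes just one peak, the vertex opposite that side.
\end{definition}

\begin{definition}
Let $P$ be a quiver with large weights which is a thick triangle, possibly with
one additional vertex that is a sink or a source of~$P$. A vertex of~$P$ is
\emph{expanding} if it lies in one of the blocks and is not a peak.
\end{definition}

\begin{lemma}
\label{lem:fork}
Suppose that $v$ is expanding in~$P$. Then $P'=\mu_v(P)$ has more arrows than~$P$,
and every vertex other than~$v$ is expanding in~$P'$.
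\end{lemma}

\begin{proof}
Name the blocks so that $v\in Y$. The other vertices of~$P$ split into the sets
$I=\{i: i\to v\}$ and $J=\{j: v\to j\}$. We have $X\subset I$ and $Z\subset J$.
So $I$ and $J$ are nonempty, and they are acyclic because each of them misses a
block. (A sink or a source lies on no oriented cycle.)

The mutation reverses the arrows at~$v$ and changes nothing inside $I$ or
inside~$J$. Let $i\in I$ and $j\in J$, and put $M=\max(b_{iv},b_{vj})$. Since $v$
is not a peak, $b_{ij}>-M$. Since the weights are large,
\[
b_{ij}(P')=b_{ij}+b_{iv}b_{vj}\ge b_{ij}+2M>\max(M,|b_{ij}|).
\]
Therefore $P'$ has large weights and more arrows than~$P$. It is a thick triangle
$\{v\}\to I\to J\to\{v\}$, and in each of its oriented $3$-cycles the side
opposite~$v$ is strictly the heaviest. So $v$ is its only peak.
\end{proof}

In the terminology of~\cite{W}, the quiver $P'$ is a fork with point of
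return~$v$. In that of~\cite{FN}, the next proof shows that $v$ is an exit.

\begin{corollary}
\label{cor:exit}
If $v$ is expanding in~$P$, then the edge joining $P$ to $\mu_v(P)$ belongs to no
mutation cycle.
\end{corollary}

\begin{proof}
Consider a walk that starts at~$P$ along this edge and never uses the same label
twice in a row. By Lemma~\ref{lem:fork} and induction, each of its steps is a
mutation at an expanding vertex and increases the number of arrows. So the walk
does not return to~$P$. A mutation cycle containing the edge, read in the
appropriate direction, would be such a walk.
\end{proof}

\section{No paving by short cycles}
\label{sec:paving}

It remains to prove part~(iii) of Theorem~\ref{thm:main}. We obtain it in the
slightly sharper form given in \cite[Theorem~7.1]{FN}.

\begin{theorem}
\label{thm:paving}
Every mutation cycle through~$Q$ has length at least $4k+2$. Hence the
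cycle~\eqref{eq:sequence} admits no paving by mutation cycles of length at most
$4k+1$.
\end{theorem}

The point is that all edges branching off the upper part of
Figure~\ref{fig:cycle} pass the test of Section~\ref{sec:exits}.

\begin{lemma}
\label{lem:expanding}
Let $P$ be $L_t$ or~$R_t$, where $0\le t<2k$. If $t=0$, then all vertices other
than $1$ and~$n$ are expanding in~$P$. If $t>0$, then all vertices other than $1$
and~$2$ are expanding in~$P$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:sides} throughout; in particular, $P$ has large weights and
$A$ is acyclic. For $j\in A$, \eqref{eq:x} gives
\[
x_{t-1}>x_t>0,\qquad x_{t-1}\ge x_{2k-2}=q_{1j}+aq_{2j}>a .
\]
So deleting $n$ from~$P$ leaves the thick triangle
\[
\{u_t\}\to\{u_{t+1}\}\to A\to\{u_t\}.
\]
In each of its oriented $3$-cycles, the side $u_{t+1}\to j$ is strictly the
heaviest, so its only peak is~$u_t$. We now put $n$ back.

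\smallskip\noindent
\emph{Case 1: $t=0$.}
The vertex $n$ is a sink or a source, and the only peak is $u_0=1$.

\smallskip\noindent
\emph{Case 2: $P=R_t$ with $t\ge1$, or $P=L_t$ with $t\ge3$.}
Here $s\ge3$, so \eqref{eq:y} gives $y_s>y_{s-1}>0$ and
$y_s\ge y_3=aq_{1n}+q_{2n}>a$. Thus $u_{t+1}\to n\to u_t$. Since $n\to A$ or
$A\to n$, the set $A\cup\{n\}$ is acyclic, and $P$ is a thick triangle in which
$n$ has joined the block~$A$. The one new $3$-cycle has the strictly heaviest side
$n\to u_t$, so it contributes the peak~$u_{t+1}$.

\smallskip\noindent
\emph{Case 3: $P=L_t$ with $t=1$ or $t=2$.}
Here $y_{t-1}<0$, so $A\to n\to u_{t+1}$. Thus $P$ is a thick triangle in which
$n$ has joined the block~$\{u_t\}$. The new $3$-cycles are
\[
u_{t+1}\arr{x_{t-1}(j)}j\arr{b_{jn}}n\arr{|y_{t-1}|}u_{t+1}\qquad(j\in A).
\]
By Lemma~\ref{lem:sides}(d), the side $j\to n$ is strictly the heaviest, so they
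too contribute only the peak~$u_{t+1}$.

\smallskip
In Cases 2 and~3, the peaks are therefore $1$ and~$2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paving}]
Let $C$ be a mutation cycle through~$Q$. Suppose that $C$ visits an interior
vertex~$P$ of the path
\[
L_{2k}\edge{2}\cdots\edge{2}L_1\edge{1}L_0\edge{n}R_0\edge{1}R_1
\edge{2}\cdots\edge{2}R_{2k}.
\]
It enters and leaves $P$ along edges with different labels. By
Lemma~\ref{lem:expanding} and Corollary~\ref{cor:exit}, the only edges available
are the two edges of the path. So $C$ visits both neighbors of~$P$ on the path.
Starting from $L_0=Q$, we conclude that $C$ visits all $4k+2$ quivers of the path.
They are distinct by Theorem~\ref{thm:distinct}, so $C$ has length at least $4k+2$.

By Theorem~\ref{thm:distinct}, the cycle~\eqref{eq:sequence} traverses the edge
joining $L_0$ to~$R_0$ exactly once. Any paving must therefore include a mutation
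cycle containing this edge, and that cycle passes through~$Q$.
\end{proof}

\end{document}
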